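\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\calN}{{\cal N}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calL}{{\cal L}}
\newcommand{\vol}{{\rm vol}}

\title{Braneworld inflation in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve exactly the de Sitter deformed $\calN=2^*$ throats with a bosonic mass, in which Buchel and Ghodsi found slow roll $D3$ brane inflation numerically. The backreacted type IIB background and the potential of the probe, at every position in the throat, are elementary functions. In terms of the infrared parameter $\rho_0$, the large-field slow roll parameter is $\min(\frac23\rho_0^6,\,1-\frac13\rho_0^6)$, and the brane creation instability begins at $\rho_0=3^{1/6}$. With a fermionic mass, the first value becomes a strict lower bound in the corresponding direction. Near the threshold a logarithm dominates the potential and the spectrum is red, although the model was thought to predict a blue one. We also lift the throats to M-theory, where an $M5$ brane wrapped on a Riemann surface has the same radial action. This gives a wrapped brane model with arbitrarily small $\eta$.
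\end{abstract}

\section{Introduction}

In warped brane inflation the inflaton is the position of a mobile brane in a throat of a flux compactification \cite{kklt,k2}. The main obstacle comes from the curvature of the inflating Universe. A $D3$ brane in an $AdS_5$ throat behaves as a conformally coupled scalar $\Phi$, so that at Hubble scale $H$
\begin{equation}
\eta\equiv\frac{1}{3H^2}\frac{d^2V}{d\Phi^2}=\frac23\,.
\label{etadef}
\end{equation}
Buchel and Roiban \cite{br} observed that this problem can be examined without a compact model. One constructs a noncompact throat with de Sitter slices and evaluates the action of a probe in it. The conifold throats studied in this way reproduce \eqref{etadef} \cite{br,b06}.

Following a proposal in \cite{bn2}, Buchel and Ghodsi (BG) \cite{bg} found a throat that does better. It is the de Sitter deformation \cite{b2} of the $\calN=2^*$ flow \cite{pw}, with only the bosonic mass turned on, and it has one infrared parameter $\rho_0$. BG integrated the supergravity equations numerically and extracted the large-field limit of $\eta$, which we call $\eta_\infty$. They found that $\eta_\infty$ can be small, and that it turns negative at $\rho_0\approx1.2$. Keeping the mass term of the potential, they obtained a spectral index $n_s>1$. For $D5$ branes wrapped on two-cycles of two other throats they found $\eta\ge1$.

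A blue spectrum has since been ruled out \cite{planck,act}. On the theoretical side, $D3$ brane potentials in deformed throats have been organized in a systematic perturbative expansion, which includes dimension-two deformations able to cancel the mass in \eqref{etadef} \cite{bd1,bd2}. The de Sitter $\calN=2^*$ flows were revisited in \cite{bk,b19}, where finite masses are again treated numerically. Recently Gautason \cite{gau} and Gibson \cite{gib} solved analytically the first-order equations \cite{befp} for the supersymmetric $\calN=2^*$ theory on $S^4$. Those Euclidean solutions involve further scalars and do not include the throats of BG, which break all supersymmetry and obey second-order equations. To our knowledge neither these throats nor their probe potentials have been found in closed form.

In section 2 we obtain both, and derive
\begin{equation}
\eta_\infty=
\begin{cases}
\frac23\,\rho_0^6\,,& 0<\rho_0\le1\,,\\[3pt]
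1-\frac13\,\rho_0^6\,,& \rho_0\ge1\,.
\end{cases}
\label{main}
\end{equation}
The threshold seen by BG is therefore $3^{1/6}=1.2009\ldots$. We also prove a sharp inequality for the full two-parameter family with fermionic masses. In section 3 we show that a wrapped $M5$ brane realizes the second line of \eqref{main}. In section 4 we use the potential at finite $\Phi$ to show that both models can give the observed red tilt.

The solution rests on a choice of variables in which one field equation is linear. A similar step, for different variables and as a consequence of the BPS equations, is central to \cite{gau}. Our solution is also related to the explicit five-dimensional Bryant soliton of Betancourt de la Parra, Dancer and Wang \cite{bdw}. That soliton is the $\rho_0\to0$ limit of the throats, and its integrability suggested looking for a first integral at all $\rho_0$. Like BG, we work with a local throat in classical supergravity and do not construct its compactification.

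\section{Exact inflation in de Sitter deformed $\calN=2^*$ throats}

We first integrate the background equations, with the result \eqref{sol}. We then compute the probe potential \eqref{pot} and read off \eqref{main}. The last subsection treats nonzero fermionic mass.

\subsection{The background}

The five-dimensional model of \cite{pw} contains scalars $\alpha$ and $\chi$, dual to the bosonic and fermionic mass terms. We set the asymptotic $AdS_5$ radius to $L=1$ (BG use $L=2$) and write $X=e^{-2\alpha}$, $c=\cosh2\chi$, $s=\sinh2\chi$. The Lagrangian is
\begin{equation}
\calL_5=R-3(\partial\ln X)^2-4(\partial\chi)^2+4X^2+\frac{8c}{X}-\frac{s^2}{X^4}\,.
\label{L5}
\end{equation}
The throats have metric
\begin{equation}
ds_5^2=a(r)^2\,(dS_4)^2+dr^2\,,
\end{equation}
where $(dS_4)^2$ has unit radius, and the scalars depend only on $r$. Regularity at the infrared end $r=0$ requires
\begin{equation}
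a=r+\calO(r^3)\,,\qquad e^{\alpha}=\rho_0+\calO(r^2)\,,\qquad \chi=\chi_0+\calO(r^2)\,.
\label{ir}
\end{equation}
The parameters $\rho_0>0$ and $\chi_0$ are those of \cite{bg}.

Introduce a radial coordinate $\sigma$, vanishing at $r=0$, and two functions $f,h$ by
\begin{equation}
d\sigma=X\,dr\,,\qquad f=aX^{-1/2}\,,\qquad h=a^2X^2\,.
\label{vars}
\end{equation}
Primes and dots will denote derivatives with respect to $r$ and $\sigma$. We have
\begin{equation}
ds_5^2=X^{-2}\left[d\sigma^2+h\,(dS_4)^2\right],\qquad X^3=\frac{h}{f^2}\,,\qquad a^4X=f^2h\,,\qquad \frac{a^4}{X^2}=f^4\,,
\label{met}
\end{equation}
and \eqref{ir} becomes
\begin{equation}
f=\sqrt\lambda\,\sigma+\calO(\sigma^3)\,,\qquad h=\sigma^2+\calO(\sigma^4)\,,\qquad \lambda\equiv\rho_0^6\,.
\label{ir2}
\end{equation}

Up to a total derivative $a^4R=12a^2(a'^2+1)$, and
\begin{equation}
12\frac{a'^2}{a^2}-3\frac{X'^2}{X^2}=4X^2\left(\frac{\dot f^2}{f^2}+\frac{\dot f\dot h}{fh}\right).
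\end{equation}
Restoring a lapse through $dr=\nu\,d\sigma/X$, the action is therefore proportional to
\begin{equation}
\int d\sigma\left\{\frac1\nu\left[h\dot f^2+f\dot f\dot h-f^2h\dot\chi^2\right]
+\nu\left[f^2h+2cf^4-\frac{s^2f^6}{4h}+3f^2\right]\right\}.
\label{red}
\end{equation}
Varying $h$, $\chi$ and $\nu$, and then setting $\nu=1$, gives
\begin{align}
\ddot f&=f\left(1-\dot\chi^2+\frac{s^2f^4}{4h^2}\right),\label{e1}\\
\frac{d}{d\sigma}\left(f^2h\dot\chi\right)&=-2sf^4+\frac{sc\,f^6}{2h}\,,\label{e2}\\
f\dot f\dot h+h\left(\dot f^2-f^2\right)&=3f^2+2cf^4+f^2h\dot\chi^2-\frac{s^2f^6}{4h}\,.\label{e3}
\end{align}
By reparametrization invariance, the equation obtained by varying $f$ follows from these wherever $\dot f\neq0$.

The throats of BG have $\chi\equiv0$. Then \eqref{red} is linear in $h$, and \eqref{e1} reduces to $\ddot f=f$. With the abbreviations $S=\sinh\sigma$ and $C=\cosh\sigma$, the conditions \eqref{ir2} give $f=\sqrt\lambda\,S$. The constraint \eqref{e3} is now a linear equation for $h$,
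\begin{equation}
\frac{d}{d\sigma}\left(h\tanh\sigma\right)=\left(3+2\lambda S^2\right)\tanh^2\sigma\,.
\label{heq}
\end{equation}
Its homogeneous solution $\coth\sigma$ is excluded by \eqref{ir2}. Integrating from $\sigma=0$ we find
\begin{equation}
\boxed{\;f^2=\lambda\sinh^2\sigma\,,\qquad h=\lambda\sinh^2\sigma+3(1-\lambda)(\sigma\coth\sigma-1)\,.\;}
\label{sol}
\end{equation}

This is the unique regular solution with $\chi\equiv0$ and given $\rho_0$. It has the following properties.
\begin{itemize}
\item It is smooth for every $\lambda>0$. The right-hand side of \eqref{heq} is positive, so $h>0$ for $\sigma>0$. The functions $X$ and $h/\sigma^2$ are positive, even and analytic, and $h/\sigma^2=1$ at the origin. Hence $\sigma=0$ is a regular horizon, or a smooth center in Euclidean signature. As $\sigma\to\infty$ we have $X\to1$, and the metric is asymptotically $AdS_5$.
\item At $\lambda=1$ it is $AdS_5$. At $\lambda=0$ the Euclidean version of the bracket in \eqref{met} is the soliton of \cite{bdw}.
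\item Near the origin $e^\alpha=\rho_0+\frac1{60}(\rho_0^{-3}-\rho_0^3)(2r)^2+\cdots$, in agreement with the infrared series of \cite{bg}, whose radial coordinate is $2r$.
\end{itemize}

\subsection{Probe dynamics}

Every solution of \eqref{L5} with $\chi=0$ lifts to type IIB supergravity with constant axio-dilaton and no three-form flux \cite{cv,lpt}. The metric is
\begin{equation}
\begin{split}
ds_{10}^2&=\Delta^{1/2}\left(ds_5^2+X\,d\theta^2\right)+\Delta^{-1/2}\left(X^{-1}\cos^2\theta\,d\Omega_3^2+X^2\sin^2\theta\,d\phi^2\right),\\
\Delta&=X\cos^2\theta+X^{-2}\sin^2\theta\,.
\end{split}
\label{10d}
\end{equation}
The part of the RR four-form along the slices is $\omega\,\vol_{dS_4}$, where
\begin{equation}
\frac{\partial\omega}{\partial r}=2a^4\left[X^2\cos^2\theta+\frac{1+\sin^2\theta}{X}\right],\qquad
\frac{\partial\omega}{\partial(\sin^2\theta)}=\frac32\,a^4\,\frac{X'}{X}\,.
\label{om}
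\end{equation}
Regularity sets $\omega=0$ at $r=0$.

Consider a $D3$ brane along the slices, with transverse coordinates $y^m$. We rescale the four-dimensional metric to have Hubble constant $H$. To second order in derivatives the Born--Infeld and Wess--Zumino terms give
\begin{equation}
I=-\calT\int d^4x\sqrt{-g}\left(\frac{H^2}{2}\,G_{mn}\,\partial_\mu y^m\partial^\mu y^n+H^4v\right),\qquad
\calT_{D3}=T_3L^4=\frac{N}{2\pi^2}\,,
\label{act}
\end{equation}
where $N$ is the five-form flux, $v=a^4\Delta-\omega$, and
\begin{equation}
G=\left(h\cos^2\theta+f^2\sin^2\theta\right)\left(\frac{f^2}{h}\,d\sigma^2+d\theta^2\right)+f^2\cos^2\theta\,d\Omega_3^2+h\sin^2\theta\,d\phi^2\,.
\label{G}
\end{equation}

Write $v=v_-\cos^2\theta+v_+\sin^2\theta$. From \eqref{met} and \eqref{om},
\begin{equation}
\dot v_+=4f^3(\dot f-f)\,,\qquad \dot v_-=\frac{d}{d\sigma}(f^2h)-2f^2h-2f^4\,.
\label{vdot}
\end{equation}
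On the solution, $f^2h=\lambda^2S^4+3\lambda(1-\lambda)(\sigma SC-S^2)$. The identities
\begin{equation}
(\partial_\sigma^2-4)\,S^4=12S^2C^2\,,\qquad (\partial_\sigma^2-4)(\sigma SC-S^2)=4S^2
\end{equation}
then give
\begin{equation}
\begin{split}
\ddot v_++2\dot v_+&=4\lambda^2S^2\left(3C^2-2SC-S^2\right),\\
\ddot v_-+2\dot v_-&=4\lambda^2S^2\left(3C^2-2SC-S^2\right)+12\lambda(1-\lambda)S^2\,.
\end{split}
\end{equation}
Since $3C^2-2SC-S^2=2+e^{-2\sigma}$, the two equations combine into
\begin{equation}
\frac{d}{d\sigma}\left(e^{2\sigma}\dot v\right)=4\lambda S^2\left[\lambda+m^2(\theta)\,e^{2\sigma}\right],\qquad
m^2(\theta)\equiv2\lambda\sin^2\theta+(3-\lambda)\cos^2\theta\,.
\label{vode}
\end{equation}
Both $v$ and $\dot v$ vanish at $\sigma=0$. The potential is thus $V=\calT H^4v$ with
\begin{equation}
\boxed{\;v(\sigma,\theta)=\lambda^2\,v_a(\sigma)+\lambda\,m^2(\theta)\,v_b(\sigma)\,,\;}
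\label{pot}
\end{equation}
\begin{equation}
\begin{split}
v_a&=\frac\sigma2-\frac58+\left(\sigma+\frac12\right)e^{-2\sigma}+\frac18e^{-4\sigma}\,,\\
v_b&=\frac18e^{2\sigma}-\sigma+\frac12-\left(\frac\sigma2+\frac58\right)e^{-2\sigma}\,.
\end{split}
\label{vab}
\end{equation}
The functions $e^{2\sigma}\dot v_a$ and $e^{2\sigma}\dot v_b$ vanish at the origin and have derivatives $4S^2$ and $4S^2e^{2\sigma}$. Hence $v_a$ and $v_b$ are positive and strictly increasing for $\sigma>0$.

\subsection{Slow roll}

At large $\sigma$ the metric \eqref{G} approaches that of flat $\mathbb R^6$ with radial coordinate $f$. The canonical inflaton obeys $\Phi^2\simeq\calT H^2\lambda e^{2\sigma}/4$, and $V\simeq\frac12m^2(\theta)H^2\Phi^2$. Moreover,
\begin{equation}
v_+-v_-=3\lambda(\lambda-1)\,v_b\,.
\label{valley}
\end{equation}
At every $\sigma>0$ the potential is therefore minimized at $\theta=\pi/2$ if $\lambda<1$, and at $\theta=0$ if $\lambda>1$. Evaluating $\eta_\infty=m^2/3$ in these valleys proves \eqref{main}.

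Equation \eqref{vode} also fixes the global shape of the potential.
\begin{itemize}
\item For $0<\lambda\le3$ we have $m^2(\theta)\ge0$, so $v>0$ and $\dot v>0$ at all angles and all $\sigma>0$. There is no local minimum in which the inflaton could be trapped. A Euclidean brane on an $S^4$ slice has action $\frac{8\pi^2}{3}\calT v$, which is positive and has no stationary point at $\sigma>0$. The brane creation instability of \cite{sw} is absent. This includes the endpoint $\lambda=3$, where the asymptotic mass does not decide the question.
\item For $\lambda>3$ and $\theta=0$, the right-hand side of \eqref{vode} changes sign once, from positive to negative. Then $e^{2\sigma}\dot v$ first grows and afterwards decreases to $-\infty$. The valley has exactly one maximum, beyond which $v\to-\infty$.
\item At $\sigma=0$, $\theta=\pi/2$, the metric \eqref{10d} has $g_{\sigma\sigma}=\lambda$. The supergravity description of small $\lambda$ thus requires $\lambda L^2\gg\alpha'$. No such small parameter appears near $\lambda=3$.
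\end{itemize}

It remains to relate $\rho_0$ to the ultraviolet mass parameters. For general $\chi_0$, with $x=e^{-r}$, the asymptotic fields and probe mass are \cite{bn2,bg}
\begin{equation}
\begin{split}
\ln(2a)&=\xi-\ln x-x^2\left(e^{-2\xi}+\tfrac13\chi_{00}^2\right)+\cdots\,,\\
\alpha&=x^2(\rho_{10}+\rho_{11}\ln x)+\cdots\,,\qquad \chi=\chi_{00}\,x+\cdots\,,\\
m^2(\theta)&=2+\tfrac23e^{2\xi}\chi_{00}^2+e^{2\xi}\rho_{11}\left(\tfrac32\cos^2\theta-1\right).
\end{split}
\label{uv}
\end{equation}
Here $\rho_{11}$ and $\chi_{00}$ are the bosonic and fermionic sources. It follows that $f^2\simeq e^{2\xi}/(4x^2)$ and
\begin{equation}
\frac{\dot f}{f}=e^{2\alpha}(\ln a+\alpha)'=1+x^2\left(2e^{-2\xi}+\tfrac23\chi_{00}^2-\rho_{11}\right)+\cdots\,.
\end{equation}
Consequently the function
\begin{equation}
\Lambda(\sigma)\equiv\dot f^2-f^2\qquad\text{satisfies}\qquad \Lambda(0)=\rho_0^6\,,\qquad \Lambda(\infty)=\tfrac12\,m^2(\pi/2)\,.
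\label{Lam}
\end{equation}
For $\chi\equiv0$ it is constant. The combination that BG extracted numerically is then
\begin{equation}
e^{2\xi}\rho_{11}=2\left(1-\rho_0^6\right),
\label{source}
\end{equation}
and inserting it in \eqref{uv} reproduces the mass in \eqref{vode}. Each source $e^{2\xi}\rho_{11}<2$ belongs to exactly one regular throat of this type, and larger sources belong to none. Since \eqref{source} is linear in $\lambda$, slow roll requires tuning the source to an accuracy of order $\eta_\infty$, even though the corresponding interval of $\rho_0$ is wide.

\subsection{Fermionic masses}

For $\chi_0\ne0$ we do not have a closed form, but $\Lambda$ is monotonic. We show that every smooth flow with $\chi_0\neq0$ that reaches the $AdS_5$ boundary has
\begin{equation}
m^2(\pi/2)>2\rho_0^6\,.
\label{bound}
\end{equation}

By the symmetry $\chi\to-\chi$ we may take $\chi_0>0$. Define $u_\pm=\frac12sf^4\pm f^2h\dot\chi$. Equations \eqref{e1} and \eqref{e2} become
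\begin{equation}
\dot\Lambda=\frac{2\dot f\,u_+u_-}{f^3h^2}\,,\qquad
\dot u_\pm=\pm\frac{cf^2}{h}\,u_\pm+2sf^3(\dot f\mp f)\,.
\label{upm}
\end{equation}
Near the origin $u_\pm\simeq\frac12\lambda^2\sigma^4\sinh2\chi_0$. The four functions $\chi$, $u_+$, $u_-$ and $\dot f-f$ are therefore positive for small $\sigma>0$.

Suppose that $\sigma_1<\infty$ is the first point where one of them vanishes. On $(0,\sigma_1)$ the ratio $f^2/h=X^{-3}$ is bounded, and the following statements hold.
\begin{itemize}
\item $\dot\Lambda>0$, so $\dot f-f>\lambda/(\dot f+f)$.
\item The functions $u_\pm\exp\left(\mp\int_0^\sigma cf^2/h\right)$ are strictly increasing, by \eqref{upm}.
\item The inequality $u_+>0$ is equivalent to $\frac{d}{d\sigma}\ln\tanh\chi>-f^2/h$.
\end{itemize}
None of the four functions can then vanish at $\sigma_1$, which is a contradiction. Thus $\dot\Lambda>0$ for all $\sigma>0$, and \eqref{bound} follows from \eqref{Lam}.

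The direction $\theta=\pi/2$ is therefore never tachyonic at large field in the two-parameter family. At fixed $\rho_0$ its mass is smallest precisely on the solution \eqref{sol}.

\section{Inflation from wrapped $M5$ branes}

The $\chi=0$ sector of \eqref{L5} is also a consistent truncation of eleven-dimensional supergravity \cite{gv}. In particular, \eqref{sol} gives a de Sitter deformation of the $\calN=2$ throat of Maldacena and N\'u\~nez \cite{mn}, produced by $N$ $M5$ branes on a compact Riemann surface $\Sigma$ of genus ${\sf g}\ge2$. We show that a further $M5$ brane wrapped on $\Sigma$ has the action of the $\theta=0$ $D3$ brane, with
\begin{equation}
\eta_\infty=1-\frac\lambda3\,,\qquad \calT_{M5}=\frac{({\sf g}-1)N^2}{\pi^2}\,,
\label{m5res}
\end{equation}
and that it moves in a valley of its potential when $\lambda>1$.

\subsection{The background}

We recover the truncation from seven dimensions, where the flux that couples to the probe is easy to read off. In the $U(1)^2$ gauged supergravity of \cite{cv}, keep one gauge field $F=d{\cal A}$ and set $X_0=X_2=Y$, $X_1=Z=Y^{-3/2}$. Lengths are in units of the $S^4$ radius $\ell$, where $\ell^3=\pi N\ell_p^3$. Then
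\begin{equation}
\calL_7=R-\tfrac{15}{8}(\partial\ln Y)^2-\tfrac14Y^3F^2+\tfrac32Y^2+6Y^{-1/2}\,.
\end{equation}
Describe $S^4$ by $\vec\mu\in\mathbb R^3$ and $w\in\mathbb C$ with $\vec\mu^{\,2}+|w|^2=1$, and let $Dw=dw+i{\cal A}w$. The uplift formulas of \cite{cv} for the metric and the seven-form flux read
\begin{equation}
\begin{split}
ds_{11}^2&=\tilde\Delta^{1/3}ds_7^2+\tilde\Delta^{-2/3}\left(Y^{-1}d\vec\mu^{\,2}+Z^{-1}|Dw|^2\right),\qquad \tilde\Delta=Y+(Z-Y)|w|^2\,,\\
F_7&=\left[Y^2+2YZ+Y(Z-Y)|w|^2\right]\vol_7+\tfrac12\,d|w|^2\wedge *_7\,d\ln(Y/Z)+\cdots\,.
\end{split}
\label{11d}
\end{equation}
The omitted term is proportional to $Dw\wedge D\bar w\wedge *_7F$.

Let $\Sigma$ have curvature $-1$, and take
\begin{equation}
ds_7^2=e^{-4k/3}d\tilde s_5^2+e^{2k}ds_\Sigma^2\,,\qquad F=\vol_\Sigma\,.
\end{equation}
The Maxwell equation holds identically. The remaining equations follow from
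\begin{equation}
\begin{split}
\tilde\calL_5={}&\tilde R-\tfrac{10}{3}(\partial k)^2-\tfrac{15}{8}(\partial\ln Y)^2\\
&+e^{-4k/3}\left(\tfrac32Y^2+6Y^{-1/2}-2e^{-2k}-\tfrac12Y^3e^{-4k}\right).
\end{split}
\end{equation}
Consider the line $e^{4k}=Y$ in the flat scalar manifold. Its normal with respect to the kinetic metric is $(\delta k,\delta\ln Y)=(-9,4)$. On the line, the normal derivative of the potential term is
\begin{equation}
30Y^{5/3}+60Y^{-5/6}-60Y^{-5/6}-30Y^{5/3}=0\,,
\end{equation}
so the restriction to the line is consistent. The substitution
\begin{equation}
e^{4k}=Y\,,\qquad Y^{5/2}=2X^3\,,\qquad d\tilde s_5^2=2^{4/3}ds_5^2
\label{sub}
\end{equation}
turns $\tilde\calL_5$ into a constant multiple of \eqref{L5} with $\chi=0$. Hence \eqref{sol}, \eqref{11d} and \eqref{sub} define a smooth eleven-dimensional throat for every $\lambda>0$.

\subsection{Probe dynamics}

Place an $M5$ brane on $dS_4\times\Sigma$ at $w=0$ and constant $\vec\mu$, with $\sigma$ depending on the four noncompact coordinates. Every component of the four-form flux has legs on $S^4$. Its pullback vanishes, and the worldvolume three-form can be set to zero. On this locus \eqref{11d} and \eqref{sub} give
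\begin{equation}
ds_{11}^2=2^{4/3}ds_5^2+2^{1/3}X\,ds_\Sigma^2\,,\qquad F_7=16\left(X^2+X^{-1}\right)\vol_5\wedge\vol_\Sigma\,.
\end{equation}
Comparing with \eqref{om}, the six-form potential is $8\,\omega|_{\theta=0}\,\vol_{dS_4}\wedge\vol_\Sigma$. If $\gamma$ is the pullback of $ds_5^2$, the action is
\begin{equation}
I=-8\,T_{M5}\,\ell^6\,{\rm Vol}(\Sigma)\int\left(X\sqrt{-\gamma}\;d^4x-\omega|_{\theta=0}\,\vol_{dS_4}\right).
\end{equation}
The integral is the same as for a $D3$ brane at $\theta=0$, where $\Delta=X$, to all orders in the velocity. Using $T_{M5}=(2\pi)^{-5}\ell_p^{-6}$ and ${\rm Vol}(\Sigma)=4\pi({\sf g}-1)$ we obtain \eqref{m5res}.

\subsection{Transverse deformations}

A wrapped brane might lower its energy by bending along $\Sigma$. Variations of $\sigma$ and $\vec\mu$ along $\Sigma$ add positive gradient terms, so the mode to examine is $w$. By the $U(1)$ symmetry it does not mix with them at quadratic order.

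Take a static brane at fixed $\sigma$, with $w$ depending on the position in $\Sigma$. The term omitted in \eqref{11d} has a leg along $dr$ and does not contribute. By \eqref{sub}, $Z/Y=1/(2X^3)$ and $YZe^{2k}=1$. To order $|w|^2$ the volume density and the six-form potential are respectively
\begin{equation}
8a^4X\left[1+\left(\frac{1}{2X^3}-1\right)|w|^2+\frac12|Dw|^2\right],\qquad
8\left[\omega|_{\theta=0}+\frac34\,a^4\frac{X'}{X}\,|w|^2\right],
\end{equation}
where $|Dw|^2$ is now contracted with $ds_\Sigma^2$. Equation \eqref{om} gives $v_+-v_-=a^4(X^{-2}-X)-\frac32a^4X'/X$. The energy is therefore proportional to
\begin{equation}
\int_\Sigma\left[v_-+\tfrac12(v_+-v_-)|w|^2+\tfrac12f^2h\left(|Dw|^2-|w|^2\right)\right].
\end{equation}
Since $F=\vol_\Sigma$, integration by parts gives $\int(|Dw|^2-|w|^2)=\int|(D_1\pm iD_2)w|^2\ge0$ for the appropriate sign. By \eqref{valley}, $v_+-v_->0$ when $\lambda>1$. In this range every small deformation $w\ne0$ raises the energy.

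\section{Phenomenology}

We adopt the four-dimensional setting of \cite{bg}. The throat is assumed to be attached to a compact space in which another sector supplies the dominant vacuum energy $3m_{pl}^2H^2$, and $V=\calT H^4v$ is the only potential for the brane. The slow roll expressions for the tilt and the scalar amplitude are
\begin{equation}
n_s=1+2\eta-6\epsilon\,,\qquad A_s=\frac{9H^6}{4\pi^2(dV/d\Phi)^2}\,,\qquad \epsilon=\frac{H^2}{8\pi^2m_{pl}^2A_s}\,.
\end{equation}
With $A_s\approx2.1\times10^{-9}$ \cite{planck} and $H\lesssim10^{12}$~GeV we have $\epsilon\lesssim10^{-6}$, and we drop it. The measured tilt is $n_s=0.965\pm0.004$ in \cite{planck}, and $n_s=0.974\pm0.003$ in the combined analysis of \cite{act}.

\subsection{Inflation in throats with $\rho_0\le1$}

In the valley $\theta=\pi/2$ we have $d\Phi=\sqrt\calT H f^2h^{-1/2}d\sigma$, and \eqref{vdot} gives
\begin{equation}
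\frac{dV}{d\Phi}=2\lambda\sqrt\calT\,H^3\left(1-e^{-2\sigma}\right)\sqrt h\,.
\end{equation}
For $\lambda\le1$ the function $h$ in \eqref{sol} is increasing. Thus $\eta>0$ at every point of the valley, and the blue tilt found by BG extends to all field values on this branch.

\subsection{Inflation near $\rho_0=3^{1/6}$}

In the valley $\theta=0$, and for the wrapped $M5$ brane, the canonical field is exactly
\begin{equation}
\Phi=\sqrt{\calT\lambda}\;H\cosh\sigma\,.
\end{equation}
Expanding \eqref{pot} at large $\Phi$,
\begin{equation}
V=\frac12(3-\lambda)H^2\Phi^2+\frac32\lambda(\lambda-2)\,\calT H^4\ln\Phi+{\rm const}+\calO\!\left(\frac{\ln\Phi}{\Phi^2}\right).
\label{log}
\end{equation}
The logarithm does not vanish together with the mass. At $\lambda=3$ its coefficient is $\frac92\calT H^4$, so it pulls the brane down the throat and makes the potential concave. This term is missing from the estimate $n_s\approx1+2\eta_\infty$ of \cite{bg}.

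The observables follow from the single elementary function
\begin{equation}
\Gamma(\sigma)\equiv\frac{\dot v_-}{3\lambda}=(1-\eta_\infty)\,\dot v_a+\eta_\infty\,\dot v_b
=\eta_\infty S^2+\tfrac12-\eta_\infty+\calO(\sigma e^{-2\sigma})\,.
\end{equation}
Indeed $dV/d\Phi=3\sqrt{\calT\lambda}\,H^3\,\Gamma/S$, and so
\begin{equation}
\eta=\frac{\dot\Gamma-\Gamma\coth\sigma}{S^2}\,,\qquad \frac{dN_e}{d\sigma}=\frac{S^2}{\Gamma}\,,\qquad A_s=\frac{S^2}{4\pi^2\,\calT\lambda\,\Gamma^2}\,.
\label{obs}
\end{equation}
Here $N_e$ counts the e-folds that remain before the brane reaches $\sigma\sim1$, where we assume that inflation ends. To leading order at large $N_e$, with $\eta_\infty N_e$ fixed, these equations read $dS^2/dN_e=1+2\eta_\infty S^2$ and $\eta=\eta_\infty-1/(2S^2)$. Therefore
\begin{equation}
S^2\simeq\frac{e^{2\eta_\infty N_e}-1}{2\eta_\infty}\,,\qquad
n_s-1\simeq2\eta_\infty-\frac{2\eta_\infty}{e^{2\eta_\infty N_e}-1}\,.
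\label{tilt}
\end{equation}
Potentials of the form \eqref{log}, and the resulting tilt, are familiar from supersymmetric hybrid and hilltop inflation \cite{dss,bl,bks}. Here the whole potential is derived from the throat.
\begin{itemize}
\item The spectrum is red when $2\eta_\infty N_e<\ln2$. This range contains throats with $\lambda\le3$, which have no brane creation instability. Among them \eqref{tilt} is smallest at $\lambda=3$, where $n_s\simeq1-1/N_e\approx0.98$.
\item Lower values of $n_s$ need $\lambda$ slightly above $3$, with the brane on the infrared side of the maximum. Take $\eta_\infty=-0.004$, that is $\lambda=3.012$, and $S^2=40$. By \eqref{tilt} about fifty e-folds remain. The full expressions \eqref{vab} give $\Gamma=0.3124$ and $\dot\Gamma=-0.2731$, and \eqref{obs} gives
\begin{equation}
n_s\approx0.97\,,\qquad A_s\approx\frac{3.45}{\calT}\,.
\label{example}
\end{equation}
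The observed amplitude fixes $\calT\approx1.6\times10^9$. The squared proper velocity of the brane is $\Gamma^2/(S^4h)<10^{-6}$, which justifies the two-derivative action \eqref{act}.
\item BG discard $\lambda>3$ because of brane creation. In the example, $v\approx5.4$ at $S^2=40$, and $v$ is larger at the maximum. The spherical brane at the top of the barrier thus has action $\frac{8\pi^2}{3}\calT v>10^{11}$. Its nucleation is irrelevant on the time scale of inflation.
\end{itemize}

\subsection{Comparison of the $D3$ and $M5$ models}

The two models have the same tilt and differ only through $\calT$. For the example \eqref{example}, equations \eqref{act} and \eqref{m5res} require
\begin{equation}
D3:\quad N\approx3\times10^{10}\,,\qquad\qquad M5:\quad N\approx\frac{1.3\times10^5}{\sqrt{{\sf g}-1}}\,.
\end{equation}
The large $D3$ charge is a serious difficulty for a compact embedding. The wrapped model needs a flux number smaller by five orders of magnitude. A related advantage of wrapped branes was noted for DBI inflation in \cite{kmk,bls}.

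\section{Conclusion}

We have solved the inflationary throats of \cite{bg} in closed form and obtained the probe potential throughout them. The numerical curve for the slow roll parameter is replaced by \eqref{main}, and the instability threshold by $\rho_0=3^{1/6}$. The first integral behind the solution becomes monotonic when a fermionic mass is added, which gives the bound \eqref{bound}. Two conclusions for model building follow. The $\calN=2^*$ throat can produce the observed red tilt. Slow roll is also possible for a wrapped brane in a backreacted de Sitter throat, if one uses $M5$ branes on a Riemann surface in place of the $D5$ branes of \cite{bg}.

Several questions remain open. We have studied the stability of the probe and the creation of spherical branes, but not the full spectrum of supergravity fluctuations. The value $\lambda\approx3$ is a tuning of the source \eqref{source}, which a compact model would have to supply along with the flux and an exit from inflation. Finally, it would be useful to know whether \eqref{e1}--\eqref{e3} can be integrated for $\chi_0\neq0$.

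\end{document}
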